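\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{int}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Simple closed geodesics in moduli space]
{Unbounded multiplicity in the simple length spectrum of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farb asked whether the lengths of the simple closed Teichm\"uller
geodesics in the moduli space of genus $g$ surfaces occur with bounded
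multiplicity. By trading Dehn twists between the curves of a pants
decomposition, we show that the answer is no for every $g\geq 2$. In
fact there are arbitrarily large lengths $L$ shared by at least
$c\,e^{(3g-5)L}$ simple closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$ be the moduli space of closed Riemann surfaces of genus
$g\geq 2$, with the Teichm\"uller metric. A pseudo-Anosov mapping class
$\phi$ with dilatation $\lambda$ translates an axis in Teichm\"uller
space, and the quotient of this axis by $\phi$ is a circle of length
$\log\lambda$ which maps to $\M_g$. This closed geodesic is called
{\em simple} if the map is injective. We identify simple closed
geodesics with their images, and call the list of their lengths, with
repetitions, the {\em simple length spectrum} of $\M_g$. Three
questions present themselves.\\

Are the multiplicities in this spectrum bounded?\\

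If not, how fast can they grow with the length?\\

Do large multiplicities require surfaces with symmetries, or special
strata of quadratic differentials?\\

The first question was asked by Farb in his 2006 list of problems on
mapping class groups \cite[\S 7]{farb}, together with the question of
how a bound would depend on $g$. To our knowledge it had not been
decided in any genus. We show that there is no bound, that the growth
is exponential, and that neither conformal symmetries nor special
strata are needed.

\begin{theorem}\label{thm:main}
For every $g\geq 2$ the simple length spectrum of $\M_g$ has unbounded
multiplicity.

More precisely, there are $c>0$ and a sequence $L_j\to\infty$, with
$L_{j+1}-L_j\to 0$, such that $\M_g$ contains at least
$$c\,e^{(3g-5)L_j}$$
simple closed geodesics of length exactly $L_j$. Their quadratic
differentials have only simple zeros, and no surface on any of them has
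a non-trivial conformal automorphism, apart from the hyperelliptic
involution when $g=2$.
\end{theorem}

By the last assertion, the orbifold structure of $\M_g$ creates no
ambiguity in calling these geodesics simple. Exponential growth is the
most one can have, since by Eskin and Mirzakhani \cite{em} the number
of all closed geodesics of length at most $L$ is asymptotic to
$e^{(6g-6)L}/(6g-6)L$.

The geodesics come from products of Dehn twists $T_\gamma$, all of the
same handedness.

\begin{theorem}\label{thm:twist}
A closed surface of genus $g\geq2$ carries a pants decomposition
$\alpha_1,\dots,\alpha_{3g-3}$ and two disjoint curves
$\beta_1,\beta_2$ for which the following holds, with suitable
non-empty open cones $U\subset\R_{>0}^{3g-3}$ and $V\subset\R_{>0}^2$.
If $p\in U$ and $r\in V$ are integer vectors, both sufficiently large,
with
\begin{equation}\label{eq:gcd}
\gcd(p_1,\dots,p_{2g-2})=\gcd(r_1,r_2)=1,
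\end{equation}
then
$$\phi_{p,r}=T_{\alpha_1}^{p_1}\cdots T_{\alpha_{3g-3}}^{p_{3g-3}}\,
T_{\beta_1}^{r_1}T_{\beta_2}^{r_2}$$
is pseudo-Anosov and its closed geodesic $\gamma_{p,r}$ is simple. The
geodesic determines $p$. Its length depends only on $r$ and the two
sums
\begin{equation}\label{eq:sums}
u=p_1+\dots+p_{2g-2},\qquad v=p_{2g-1}+\dots+p_{3g-3}.
\end{equation}
\end{theorem}

Each marked point adds one to the exponent.

\begin{theorem}\label{thm:marked}
Let $g\geq 2$ and $n\geq 0$. There is $c>0$ such that, for all large
$j$, the moduli space $\M_{g,n}$ contains at least
$c\,e^{(3g-5+n)L_j}$ simple closed geodesics of length $L_j$.
\end{theorem}

The torus $\R^2/\Z^2$ already shows where the equal lengths come from.
The matrix
$$\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}$$
fixes the origin and each point $(0,p/u)$ with $0<p<u$. Mark the origin
and one of these points. The horizontal circles through them cut the
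torus into two cylinders, and the left-hand factor performs $p$ twists
in one and $u-p$ in the other. Changing $p$ moves twists from one
cylinder to the other and leaves the dilatation alone. For large $u$
the corresponding geodesic on the modular surface winds around the cusp
and crosses itself many times. The second marked point provides the
room in which the strands can miss each other.

For {\it all} closed geodesics, unbounded multiplicity is classical.
Randol \cite{randol} deduced it for hyperbolic surfaces from the trace
identities of Horowitz \cite{horowitz}, and as Farb observes, $\M_g$
inherits it from the Teichm\"uller curves of Veech \cite{veech}. The
geodesics produced by trace identities have self-intersections, which
is what motivates his question. For simple geodesics on a fixed
hyperbolic surface the problem is notoriously delicate: the bound
conjectured by Schmutz Schaller \cite{schmutz} for once-punctured tori
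contains the uniqueness conjecture for Markoff numbers. See \cite{gms}
for recent work on simple multiplicities, and \cite{bck} for the
related rigidity problem.

Our approach loosely follows the work of McShane and Parlier \cite{mp}.
They force simple geodesics to have equal length by twisting many times
about two curves, the lengths being governed by linear functions of the
numbers of twists. In the other direction, they avoid unwanted
coincidences by confining them to countably many proper analytic
subsets. Like them, we use many twists and a generic choice. The metric on $\M_g$ cannot
be deformed, but when the numbers of twists are large their
{\it proportions} serve as a continuous parameter, and this parameter
can be chosen generically.

The equality of lengths in Theorem \ref{thm:twist} is immediate from
Thurston's construction of pseudo-Anosov maps \cite{thurston} (see also
\cite{veech}, \cite{lein}). The work lies in proving simplicity, for
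which we must show that no two of the surfaces along $\gamma_{p,r}$ are
isomorphic. We do this by finding, on each of them, a multicurve which
can be recognized from the conformal structure. Where $\gamma_{p,r}$ is
far out in a cusp, this is the set of short curves. Elsewhere
$\gamma_{p,r}$ is close to a line of surfaces with an anticonformal
involution, and we use the fixed curves of the involution. An extremal
property due to Jenkins and Strebel then recovers the flat structure,
and with it the position on the geodesic.\\

\noindent{\bf Organization.}\\

Section \ref{sec:prelim} collects facts about Teichm\"uller space and
states two general lemmas, whose proofs are postponed to the Appendix.
In Section \ref{sec:twists} we build the geodesics and compute their
lengths. Section \ref{sec:iso} treats isomorphisms which preserve one
of our two multicurves. This is applied to the line of real surfaces in
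Section \ref{sec:real}, and to the closed geodesics in Section
\ref{sec:simple}, where Theorem \ref{thm:twist} is proved. Theorems
\ref{thm:main} and \ref{thm:marked} follow in Section \ref{sec:count}
by counting lattice points.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{fm} and \cite{strebel}.
Fix a closed oriented surface $S$ of genus $g\geq2$ and put $d=3g-3$.
A {\it curve} is an essential simple closed curve, often considered up
to isotopy, and $\ii(\cdot,\cdot)$ is the geometric intersection
number. Teichm\"uller space $\T$ is the space of complex structures on
$S$ up to isotopy. It is a complex manifold of dimension $d$, and any
two of its points lie on a unique Teichm\"uller geodesic. The mapping
class group acts properly discontinuously on $\T$, and $hX'=X$ means
that $h$ is represented by a conformal map $X'\to X$. We call $h$
{\it central} if it acts trivially on $\T$, that is, if it is the
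identity or, when $g=2$, the hyperelliptic involution $\iota$.

The {\it modulus} of a flat cylinder is its height divided by its
circumference. The extremal length $\Ext_X(\gamma)$ of a curve is the
supremum, over conformal metrics, of the square of the least length in
its homotopy class divided by the area. If $\gamma$ is the core of an
embedded annulus of modulus $m$, then $\Ext_X(\gamma)\leq 1/m$. We use
three further facts.

\begin{enumerate}
\item[(F1)] A holomorphic quadratic differential on $X$ is determined
by the class of its vertical measured foliation \cite{hm}.
\item[(F2)] Extremal length extends to measured foliations,
homogeneously of degree two. The horizontal and vertical foliations of
a holomorphic quadratic differential both have extremal length equal to
its area \cite{kerck}.
\item[(F3)] For all measured foliations $F,G$ one has
$\ii(F,G)^2\leq\Ext_X(F)\Ext_X(G)$ \cite{gm}, \cite{minsky}.
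\end{enumerate}

Let $\gamma_1,\dots,\gamma_n$ be disjoint and pairwise non-isotopic
curves. A holomorphic quadratic differential is {\it Jenkins--Strebel}
with these cores if the complement of its horizontal critical graph
consists of open cylinders $Z_1,\dots,Z_n$ homotopic to
$\gamma_1,\dots,\gamma_n$.

\begin{theorem}[\cite{jenkins}, {\cite[\S 20]{strebel}}]\label{thm:js}
Suppose that $Z_k$ has circumference $c_k$ and modulus $m_k$. If
$Z_1',\dots,Z_n'$ are disjoint open annuli in the same Riemann surface,
with $Z_k'$ homotopic to $\gamma_k$ and of modulus $m_k'$, then
$$\sum_k c_k^2m_k'\leq\sum_k c_k^2m_k,$$
with equality only if $Z_k'=Z_k$ for all $k$.
\end{theorem}

We need this in a form which allows the cores to be permuted.

\begin{lemma}\label{lem:order}
Let $c_1\geq\dots\geq c_n>0$ and $0<m_1<\dots<m_n$. Let $q,q'$ be
Jenkins--Strebel differentials on $X,X'$, both with cores $\gamma_k$
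and circumferences $c_k$, and with moduli $ym_k$ and $y'm_k$
respectively. Suppose that a conformal map $f:X'\to X$ permutes the
isotopy classes of the $\gamma_k$. Then $y=y'$ and $f^*q=q'$, and $f$
maps the $k$th cylinder of $q'$ isometrically onto the $k$th cylinder
of $q$.
\end{lemma}

The second lemma is our genericity statement. Recall that an
orientation reversing homeomorphism of $S$ acts antiholomorphically on
$\T$.

\begin{lemma}\label{lem:generic}
Let $\Phi:\R_{>0}^d\to\T$ be an injective real analytic map whose image
is fixed pointwise by an orientation reversing involution of $S$. Then
for almost every $a$, none of the surfaces $\Phi(ya)$, $y>0$, has a
conformal automorphism of order greater than $2$.
\end{lemma}

\section{Dehn twists and geodesics of equal length}\label{sec:twists}

\subsection{The curves}

Glue the sides of a $(2g-2)$-gon according to the word
$e_1e_1e_2e_2\cdots e_{g-1}e_{g-1}$. The result is a closed
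non-orientable surface of Euler characteristic $3-g$, in which all the
corners become a single point $w_1$. Join the centre $w_2$ of the
polygon to each corner. This gives a triangulation with $d$ edges:
$2g-2$ from $w_1$ to $w_2$, which we list first, and $g-1$ from $w_1$
to itself. Removing small open discs about $w_1$ and $w_2$ leaves a
surface $Q$ of Euler characteristic $1-g$, cut into hexagons by $d$
arcs.

Take the orientation double cover of $Q$ and identify the two points
over each point of $\partial Q$. This is a closed orientable surface of
genus $g$, which we take as $S$. The deck transformation induces an
orientation reversing involution $\sigma$. Its fixed set consists of
two curves $\beta_1,\beta_2$, lying over the boundary circles about
$w_1,w_2$. The arcs lift to closed curves $\alpha_1,\dots,\alpha_d$ and
the hexagons to pairs of pants, so the $\alpha_k$ form a pants
decomposition.

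The complement of all the $\alpha_k$ and $\beta_l$ consists of $4g-4$
hexagons. In particular the two families fill $S$ and form no bigons.
The $d\times2$ matrix $N=(\ii(\alpha_k,\beta_l))$ therefore has $k$th
row
\begin{equation}\label{eq:N}
(1,1)\ \text{ for }k\leq 2g-2,\qquad (2,0)\ \text{ for }k>2g-2.
\end{equation}

\subsection{The flat surfaces}

The cell decomposition of $S$ dual to these curves has one square for
each crossing. We choose it so that $\alpha_k$ and $\beta_l$ are the
horizontal and vertical midlines of the squares they meet, and so that
$\sigma$ reflects each square in its vertical midline.

Let $a\in\R_{>0}^d$, $b\in\R_{>0}^2$, and let $\tau$ lie in the upper
half plane $\hyp$. Identify each square centred on
$\alpha_k\cap\beta_l$ affinely with the parallelogram spanned by $b_l$
and $a_k\tau$. This defines a point $X_\tau=X_\tau(a,b)$ of $\T$ and a
holomorphic quadratic differential $q_\tau=dz^2$ on it. Six squares
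meet at every vertex, so the vertices are the zeros of $q_\tau$ and all
of them are simple. The point $X_\tau(a,b)$ depends real analytically
on $(\tau,a,b)$, because its Beltrami coefficient does. For fixed
$(a,b)$, the map $\tau\mapsto X_\tau$ is an isometric embedding of
$\hyp$, with metric $|d\tau|/(2\im\tau)$, onto a Teichm\"uller disc. On
the surfaces $X_{iy}$, $y>0$, the involution $\sigma$ is anticonformal.

Set
$$c_k=(Nb)_k,\quad m_k=\frac{a_k}{c_k},\qquad
C_l=(N^{T}a)_l,\quad M_l=\frac{b_l}{C_l}.$$
Then $q_\tau$ is Jenkins--Strebel with cores $\alpha_k$, circumferences
$c_k$ and moduli $m_k\im\tau$. Dividing the flat coordinate by $\tau$
turns our parallelograms into those spanned by $a_k$ and
$b_l(-1/\tau)$. Hence $\tau^{-2}q_\tau$ is Jenkins--Strebel with cores
$\beta_l$, circumferences $C_l$ and moduli $M_l\im(-1/\tau)$.

We call $(a,b)$ {\it ordered} if $a_1<\dots<a_d$ and $b_1<b_2$. By
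\eqref{eq:N}, an ordered pair satisfies
\begin{equation}\label{eq:ordered}
c_1\geq\dots\geq c_d,\quad m_1<\dots<m_d,\qquad C_1>C_2,\quad M_1<M_2.
\end{equation}

\subsection{Twisting}

For positive vectors $p\in\R^d$ and $r\in\R^2$, let $D_p,D_r$ be the
corresponding diagonal matrices. With $u,v$ as in \eqref{eq:sums},
\begin{equation}\label{eq:matrix}
D_rN^TD_pN=\begin{pmatrix}r_1(u+4v)&r_1u\\ r_2u&r_2u\end{pmatrix}.
\end{equation}
Let $\mu$ be the Perron eigenvalue of this matrix, $b$ a positive
eigenvector and $a$ a positive multiple of $D_pNb$. Then
$D_pNb=sa$ and $D_rN^Ta=tb$ for some $s,t>0$ with $st=\mu$. In other
words
\begin{equation}\label{eq:st}
sm_k=p_k,\qquad tM_l=r_l.
\end{equation}
The rays through $a$ and $b$ depend continuously on the rays through
$p$ and $r$. Any pair $(a,b)$ is recovered in this way from its own
vectors of moduli $p=m$, $r=M$.

Now let $p,r$ be integer vectors, and put
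$T_A=\prod T_{\alpha_k}^{p_k}$ and $T_B=\prod T_{\beta_l}^{r_l}$. We
recall Thurston's construction \cite{thurston}, \cite[\S14.1]{fm}. By
\eqref{eq:st}, $T_A$ is represented by an affine map, which is the
identity on the boundaries of the $\alpha$-cylinders and shears all of
them by the same amount. The same goes for $T_B$. Both preserve the
Teichm\"uller disc and, with the appropriate convention on handedness,
they act on it by
$$T_A:\tau\mapsto\tau+s,\qquad T_B:-\frac1\tau\mapsto-\frac1\tau+t.$$
The product of the two parabolic matrices has trace $2-st$, which gives
the following.

\begin{proposition}\label{prop:length}
If $\mu>4$, then $\phi_{p,r}=T_AT_B$ is pseudo-Anosov, its axis lies in
the disc $\{X_\tau\}$, and the length $L$ of $\gamma_{p,r}$ satisfies
$2\cosh L=\mu-2$. By \eqref{eq:matrix}, $L$ depends only on $u$, $v$
and $r$.
\end{proposition}

We shall need to know where the axis is. When $\mu>4$, the geodesics
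$\re\tau=s/2$ and $\re(1/\tau)=t/2$ of $\hyp$ are at positive distance.
Let $J$ be the segment perpendicular to both, and $J^*$ its mirror
image in the imaginary axis. These segments are disjoint, and on their
union
\begin{equation}\label{eq:domain}
|\re\tau|\leq s/2,\qquad|\re(1/\tau)|\leq t/2,
\end{equation}
each equality holding at just one endpoint of $J$ and at its mirror
image.

\begin{lemma}\label{lem:axis}
The closed geodesic $\gamma_{p,r}$ is the map $\tau\mapsto X_\tau$ from
the circle obtained from $J\cup J^*$ by gluing each endpoint of $J$ to
its mirror image. If $\mu\geq100$, every $\tau\in J\cup J^*$ satisfies
\begin{equation}\label{eq:axis}
|\re\tau|=\frac1t+\frac{|\tau|^2}{s},\qquad
\im\tau\geq\frac{|\tau|}{2},\qquad
\im\Big(-\frac1\tau\Big)\geq\frac1{2|\tau|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_0,R_A,R_B$ be the reflections in the imaginary axis, in
$\re\tau=s/2$ and in $\re(1/\tau)=t/2$. On $\hyp$ we have $T_A=R_AR_0$
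and $T_B=R_0R_B$, so $\phi_{p,r}=R_AR_B$. Hence $R_BJ\cup J$ is a
fundamental segment of the axis. Since $T_B(R_BJ)=J^*$, the first
statement follows.

The segment $J$ lies on the circle with centre $s/2$ orthogonal to
$|\tau-1/t|=1/t$. The square of its radius is $s^2/4-s/t$, which gives
the equation in \eqref{eq:axis}. Thus
$$\frac{|\re\tau|}{|\tau|}=\frac1{t|\tau|}+\frac{|\tau|}{s}.$$
That equation and \eqref{eq:domain} show that both terms on the right
are at most $1/\sqrt2$. Their product is $1/\mu$, so one of them is at
most $1/10$. The sum is then less than $\sqrt3/2$, and the two
inequalities follow.
\end{proof}

\section{Isomorphisms which preserve a multicurve}\label{sec:iso}

\begin{lemma}\label{lem:iso}
Let $(a,b)$ be ordered and let $f:X_{\tau'}\to X_\tau$ be conformal.
\begin{enumerate}
\item If $f$ permutes the isotopy classes of the $\alpha_k$, then
$f^*q_\tau=q_{\tau'}$ and
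$$m_k(\tau-\tau')\in\Z\quad\text{for }k=1,\dots,2g-2.$$
\item If $f$ permutes the isotopy classes of the $\beta_l$, then
$f^*(\tau^{-2}q_\tau)=(\tau')^{-2}q_{\tau'}$ and
$$M_l\Big(\frac1\tau-\frac1{\tau'}\Big)\in\Z\quad\text{for }l=1,2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case Lemma \ref{lem:order} applies, by
\eqref{eq:ordered}. It gives $\im\tau=\im\tau'$ and
$f^*q_\tau=q_{\tau'}$, and shows that $f$ matches the cylinders in
order. Let $k\leq2g-2$. The zeros cut each boundary circle of the $k$th
cylinder into two segments, of different lengths $b_1$ and $b_2$. Mark
the midpoint of the segment of length $b_1$ on each circle. The
horizontal displacement from the lower mark to the upper one, divided
by the circumference, is an element of $\R/\Z$. It does not change when
the cylinder is rotated through the angle $\pi$, so it is preserved by
$f$. The two marks are the midpoints of opposite sides of one
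parallelogram, so on $X_\tau$ this invariant equals
$a_k\re\tau/c_k=m_k\re\tau$. This proves (1).

For (2), apply the same argument to $\tau^{-2}q_\tau$, with $-1/\tau$
in place of $\tau$. Since $\alpha_1$ meets each $\beta_l$ once, each
boundary circle of each $\beta$-cylinder has exactly one segment of
length $a_1$, and we mark its midpoint.
\end{proof}

\section{A line of real surfaces}\label{sec:real}

The goal of this section is to choose $(a,b)$ so that the whole
Teichm\"uller geodesic $y\mapsto X_{iy}$ injects into $\M_g$. On these
surfaces the parallelograms are rectangles, and $\beta_1\cup\beta_2$ is
the fixed set of the anticonformal involution $\sigma$.

\begin{lemma}\label{lem:commute}
Let $(a,b)$ be ordered and let $f:X_{iy'}\to X_{iy}$ be a conformal map
commuting with $\sigma$. Then $y=y'$ and $f$ is central. Moreover, if
$g=2$, the involution $\sigma\iota$ of $X_{iy}$ fixes
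$\alpha_1\cup\alpha_2$ pointwise.
\end{lemma}

\begin{proof}
The map $f$ preserves $\beta_1\cup\beta_2$. By Lemma \ref{lem:iso}(2),
$y=y'$ and $f$ preserves $q_{iy}$. The horizontal cylinders have
distinct heights and the vertical ones distinct widths, so $f$
preserves each of them, and hence each of their midlines $\alpha_k$ and
$\beta_l$. It therefore fixes the points $\alpha_k\cap\beta_l$ with
$k\leq2g-2$.

If $g\geq3$, then $f$ restricts to an isometry of the circle $\beta_2$
with at least four fixed points. So it is the identity on $\beta_2$,
and hence everywhere.

If $g=2$ and $f$ is not the identity, then $f$ is the rotation through
$\pi$ on each of the four rectangles along $\alpha_1$ and $\alpha_2$.
It is thus an involution with at least four fixed points, and by
Riemann--Hurwitz it is $\iota$. Finally, $\iota$ does commute with
$\sigma$, being unique, so it has this description. Then $\sigma\iota$
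reflects the four rectangles in their horizontal midlines.
\end{proof}

\begin{proposition}\label{prop:real}
There is an ordered pair $(a^0,b^0)$ such that the surfaces
$X^0_{iy}=X_{iy}(a^0,b^0)$ have the following property: if
$hX^0_{iy'}=X^0_{iy}$ for some $y,y'>0$, then $h$ is central.
\end{proposition}

\begin{proof}
Fix $b=(1,9)$ and put $\Phi(a)=X_i(a,b)$, so that
$\Phi(ya)=X_{iy}(a,b)$. The horizontal and vertical foliations of $q_i$
are
$$A=\sum a_k\alpha_k,\qquad B=b_1\beta_1+b_2\beta_2.$$
Since $B$ does not depend on $a$, (F1) shows that the point $\Phi(a)$
determines $q_i$, and hence $a$. So $\Phi$ is injective, and its image
is fixed by $\sigma$. By Lemma \ref{lem:generic} we can choose $a$,
with increasing entries and as close to $(1,\dots,1)$ as we like, so
that no $X_{iy}$ has a conformal automorphism of order greater than
$2$. When $g=2$ we take it close enough that
\begin{equation}\label{eq:genus2}
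\big((a_1+a_2)^2+2a_1a_3\big)(b_1+b_2)^2>
\big((a_1+a_2)(b_1+b_2)+2a_3b_1\big)^2;
\end{equation}
at $a=(1,1,1)$ the two sides are $600$ and $484$. This pair will be
$(a^0,b^0)$.

Let $f:X_{iy'}\to X_{iy}$ be conformal, and consider the conformal
automorphism $\theta=\sigma\circ(f\sigma f^{-1})$ of $X_{iy}$. As it is
a product of two involutions, $\sigma\theta\sigma=\theta^{-1}$. By our
choice of $a$ we have $\theta^{-1}=\theta$. So $\theta$ commutes with
$\sigma$, and by Lemma \ref{lem:commute} it is central. If $\theta$ is
the identity, then $f$ commutes with $\sigma$ and the same lemma
finishes the proof.

It remains to exclude the case $g=2$, $f\sigma f^{-1}=\sigma\iota$. The
fixed set of $f\sigma f^{-1}$ consists of the two circles $f(\beta_l)$,
and that of $\sigma\iota$ contains $\alpha_1\cup\alpha_2$. Hence
$f(\beta_1\cup\beta_2)=\alpha_1\cup\alpha_2$. Since $f$ intertwines the
hyperelliptic involutions, we also have $f^{-1}\sigma f=\sigma\iota$,
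and so $f(\alpha_1\cup\alpha_2)=\beta_1\cup\beta_2$. Using \eqref{eq:N}
and $a_1<a_2$, we find
$$\ii(A,fA)\geq(a_1+a_2)^2+2a_1a_3,\qquad \ii(B,fB)=(b_1+b_2)^2.$$
Thus \eqref{eq:genus2} says that
$\ii(A,fA)\,\ii(B,fB)>\ii(A,B)^2$.

On the other hand, $q_{iy}$ has foliations $yA$ and $B$, and area
$y\,\ii(A,B)$. By (F2), $\Ext(A)\Ext(B)=\ii(A,B)^2$ on $X_{iy}$. The
same holds on $X_{iy'}$, so $\Ext(fA)\Ext(fB)=\ii(A,B)^2$ on $X_{iy}$.
Now (F3) gives
$$\ii(A,fA)^2\,\ii(B,fB)^2\leq\Ext(A)\Ext(fA)\Ext(B)\Ext(fB)
=\ii(A,B)^4,$$
a contradiction.
\end{proof}

\section{Simplicity}\label{sec:simple}

Fix $(a^0,b^0)$ as in Proposition \ref{prop:real}, with vectors of
moduli $m^0$ and $M^0$. Call a sequence of pairs $(p,r)$ of positive
integer vectors {\it admissible} if each pair satisfies \eqref{eq:gcd}
and
$$\|p\|,\|r\|\to\infty,\qquad
\frac{p}{\|p\|}\to\frac{m^0}{\|m^0\|},\qquad
\frac{r}{\|r\|}\to\frac{M^0}{\|M^0\|}.$$
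We omit the index of the sequence from the notation. Scale the vectors
$(a,b)$ attached to $(p,r)$ in Section \ref{sec:twists} so that they
converge to $(a^0,b^0)$. Then $s,t\to\infty$ by \eqref{eq:st}. After
discarding finitely many terms, $(a,b)$ is ordered and $\mu\geq100$.

We first show that the three parts of $\gamma_{p,r}$ can be told apart
by counting short curves. A curve is {\it $\varepsilon$-short} if its
extremal length is less than $\varepsilon$.

\begin{lemma}\label{lem:short}
Along an admissible sequence, choose points $\tau\in J\cup J^*$ with
$|\tau|\to\rho\in[0,\infty]$. For every sufficiently small
$\varepsilon>0$, the following holds from some term on.
\begin{enumerate}
\item If $0<\rho<\infty$, then $X_\tau$ has no $\varepsilon$-short
curve. In this case $X_\tau\to X^0_{i\rho}$.
\item If $\rho=\infty$, the $\varepsilon$-short curves of $X_\tau$ are
exactly $\alpha_1,\dots,\alpha_d$.
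\item If $\rho=0$, they are exactly $\beta_1$ and $\beta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), \eqref{eq:axis} gives $\re\tau\to0$. So
$X_\tau\to X^0_{i\rho}$, and the extremal lengths of all curves are
bounded below.

In case (2), \eqref{eq:axis} gives $\im\tau\to\infty$, so
$\Ext(\alpha_k)\to0$ for all $k$. Any other curve crosses some
$\alpha_k$, and by (F3) it is not short.

In case (3), we have $\im(-1/\tau)\to\infty$, so $\Ext(\beta_l)\to0$.
Use the flat metric of $\tau^{-2}q_\tau$. Its horizontal critical graph
$G$ has edges of length at least $a_1$, and its two cylinders
eventually have height greater than $2a_1$. The $a_1$-neighbourhood $W$
of $G$ then has area $2a_1(C_1+C_2)$ and retracts onto $G$ without
increasing lengths. Consider a loop homotopic to a curve
$\gamma\neq\beta_1,\beta_2$. It must meet $G$. Either it leaves $W$, or
it retracts to an essential loop in $G$, and in both cases it has
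length at least $a_1$ inside $W$. The conformal metric which is flat on
$W$ and zero elsewhere therefore shows that
$$\Ext(\gamma)\geq\frac{a_1}{2(C_1+C_2)}.$$
The right-hand side has a positive limit.
\end{proof}

\begin{proposition}\label{prop:simple}
For all but finitely many terms of an admissible sequence, the
following holds. If $hX_{\tau'}=X_\tau$ with $\tau,\tau'\in J\cup J^*$,
then $h$ is a central element times a power of $T_A$ or a power of
$T_B$.
\end{proposition}

\begin{proof}
If not, pass to a subsequence for which there are counterexamples
$(h,\tau,\tau')$, with $|\tau|\to\rho$ and $|\tau'|\to\rho'$ in
$[0,\infty]$. The mapping class $h$ carries the $\varepsilon$-short
curves of $X_{\tau'}$ onto those of $X_\tau$. The numbers $0$, $d$ and
$2$ are distinct, so $\rho$ and $\rho'$ fall in the same case of Lemma
\ref{lem:short}.

In case (1), both sequences of surfaces converge. By proper
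discontinuity $h$ is constant along a subsequence, and then
$hX^0_{i\rho'}=X^0_{i\rho}$. By Proposition \ref{prop:real}, $h$ is
central, a contradiction.

In case (2), $h$ permutes the $\alpha_k$. By Lemma \ref{lem:iso}(1) and
\eqref{eq:st}, $p_k(\tau-\tau')/s$ is an integer for every
$k\leq2g-2$. By \eqref{eq:gcd}, $\tau=\tau'+js$ for some integer $j$.
Thus $h'=T_A^{-j}h$ fixes $X_{\tau'}$ and permutes the $\alpha_k$.
Applying Lemma \ref{lem:iso}(1) again, we see that $h'$ is represented
by an automorphism of $q_{\tau'}$. Its derivative in flat coordinates
is $\pm1$, so it fixes every point of the Teichm\"uller disc, and in
particular $X_i$. Since $X_i\to X_i^0$, the argument of case (1) shows
that $h'$ is central along a subsequence, again a contradiction.

Case (3) is the same, with Lemma \ref{lem:iso}(2), $-1/\tau$, $t$ and
$T_B$ in place of Lemma \ref{lem:iso}(1), $\tau$, $s$ and $T_A$.
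\end{proof}

\begin{proposition}\label{prop:distinct}
Let $(p,r)$ and $(p',r')$ be admissible sequences such that
$\gamma_{p,r}$ and $\gamma_{p',r'}$ have the same image at every term.
Then $p=p'$ for all but finitely many terms.
\end{proposition}

\begin{proof}
Use primes for the objects attached to $(p',r')$. The axis of
$\phi_{p,r}$ is covered by countably many translates of the axis of
$\phi_{p',r'}$. One of them meets it in two points, and so coincides
with it. Hence some mapping class $h$ carries the second axis to the
first, and the second Teichm\"uller disc to the first.

Let $\tau$ be the endpoint of $J$ with $\re\tau=s/2$. After composing
$h$ with an element of $\langle T_A',T_B'\rangle$, we have
$hX'_{\tau'}=X_\tau$ for some $\tau'\in J'\cup J'^*$. As
$|\tau|\to\infty$, Lemma \ref{lem:short} shows that $|\tau'|\to\infty$
and that eventually $h$ permutes the $\alpha_k$. Since $h$ matches the
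two discs, its conformal representative pulls $q_\tau$ back to a
constant multiple of $q'_{\tau'}$. It therefore matches the maximal
flat cylinders homotopic to the $\alpha_k$. Their moduli, in increasing
order, form the vectors $p\im\tau/s$ and $p'\im\tau'/s'$. So $p$ and
$p'$ are proportional, and by \eqref{eq:gcd} they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
If $U$ and $V$ are sufficiently narrow open cones about $m^0$ and
$M^0$, then the conclusions of Propositions \ref{prop:simple} and
\ref{prop:distinct} hold for all sufficiently large vectors in $U$ and
$V$ satisfying \eqref{eq:gcd}. Otherwise, by letting the cones shrink
and the lower bound on the norms grow, we would obtain admissible
sequences of counterexamples.

Suppose that two points $\tau,\tau'\in J\cup J^*$ have the same image
in $\M_g$. By Proposition \ref{prop:simple}, either
$\tau-\tau'\in s\Z$ or $1/\tau-1/\tau'\in t\Z$. By \eqref{eq:domain},
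either $\tau=\tau'$, or the two points are an endpoint of $J$ and its
mirror image. By Lemma \ref{lem:axis}, $\gamma_{p,r}$ is simple. The
remaining assertions are Propositions \ref{prop:distinct} and
\ref{prop:length}.
\end{proof}

\begin{rem}\label{rem:smooth}
A non-zero power of $T_A$ or $T_B$ fixes no point of the disc. So the
case $\tau=\tau'$ of Proposition \ref{prop:simple} shows that the
surfaces on $\gamma_{p,r}$ have only central automorphisms.
\end{rem}

\section{Application to multiplicities}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer vector $r\in V$, large enough for Theorem
\ref{thm:twist}, with $r_1\geq2$ and $r_1+r_2$ prime. Its entries are
then coprime. Choose $p^*\in U$ whose first $2g-2$ entries add up to
$1$, and let $\omega$ be the sum of the others. Choose $\eta>0$ so that
the ball of radius $2\eta$ about $p^*$ lies in $U$.

Let $u$ be a large prime and put $v=\lfloor\omega u\rfloor$. The
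integer vectors $p$ with sums $u$ and $v$ in \eqref{eq:sums} form a
coset of a fixed lattice of rank $d-2=3g-5$. The affine subspace they
span passes within bounded distance of $up^*$. So there is $c_1>0$,
independent of $u$, such that at least $c_1u^{3g-5}$ of them lie within
$\eta u$ of $up^*$. These vectors belong to $U$ and have all their
entries at least $\eta u$. The greatest common divisor of
$p_1,\dots,p_{2g-2}$ is a proper divisor of $u$, so it equals $1$.

By Theorem \ref{thm:twist}, the corresponding $\gamma_{p,r}$ are
distinct simple closed geodesics with a common length $L(u)$. By
\eqref{eq:matrix}, $\mu/u$ tends to a positive limit $\mu_\infty$, so
Proposition \ref{prop:length} gives
$$L(u)=\log u+\log\mu_\infty+o(1).$$
Thus there are at least $c\,e^{(3g-5)L(u)}$ of these geodesics. Let
$L_j$ be the values of $L(u)$ as $u$ runs through the large primes. The
ratio of consecutive primes tends to $1$, so $L_{j+1}-L_j\to0$. The
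quadratic differentials along $\gamma_{p,r}$ are multiples of the
$q_\tau$, whose zeros are simple, and the statement on automorphisms is
Remark \ref{rem:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
Take one of the geodesics $\gamma_{p,r}$ just constructed. The affine
representative of $T_A$ fixes pointwise the $p_1-1$ circles which cut
the $\alpha_1$-cylinder into $p_1$ bands of equal height. Likewise that
of $T_B$ fixes $r_1-1$ circles in the $\beta_1$-cylinder. So the
rectangle centred on $\alpha_1\cap\beta_1$ contains
$(p_1-1)(r_1-1)\geq\eta u-1$ points fixed by both maps.

Mark an ordered $n$-tuple of distinct points among these. The surfaces
$X_\tau$ with these marked points form a Teichm\"uller disc for
$\M_{g,n}$, on which the two affine maps act as before. We obtain a
closed geodesic of length $L(u)$ in $\M_{g,n}$ whose composition with
the forgetful map is $\gamma_{p,r}$. It is therefore simple. It meets
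the fibre over a given surface of $\gamma_{p,r}$ exactly once, at the
point represented by the chosen tuple. By Remark \ref{rem:smooth}, at
most two tuples give the same geodesic. So for large $u$, the number of
geodesics obtained from each $\gamma_{p,r}$ is at least a positive
constant times $u^n$.
\end{proof}

\section{Concluding remarks, problems}

The curve $\beta_2$ may look superfluous. With a single curve $\beta$,
the length would depend on one linear function of $p$ instead of two,
and one might hope for the exponent $3g-4$. However, we need many
twists in the vertical direction to keep the geodesic close to the real
line. A geodesic which makes many twists about a single curve winds
repeatedly around a cusp of its Teichm\"uller curve and crosses itself.
Two curves with coprime exponents prevent this.\\

Several questions are left open.\\

\noindent{\bf Problems:}\\

\begin{enumerate}
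\item What is the exponential growth rate of the largest multiplicity
among simple lengths at most $L$ in $\M_g$? By Theorem \ref{thm:main}
and \cite{em}, it lies between $3g-5$ and $6g-6$.\\

\item Our geodesics stay near the cusps and near a line of real
surfaces. For each $K$, is the union of the simple closed geodesics
whose length has simple multiplicity at least $K$ dense in $\M_g$? This
would be a counterpart of the density theorem of \cite{mp}.\\

\item By \eqref{eq:matrix}, our dilatations have degree at most $4$. Is
the simple multiplicity still unbounded among geodesics whose
dilatation has the maximal degree $6g-6$, when $g\geq 3$?
\end{enumerate}

\appendix
\section{Proofs of Lemmas \ref{lem:order} and \ref{lem:generic}}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Let $Z_k$ and $Z_k'$ be the cylinders of $q$ and $q'$, and let $\pi$ be
the permutation for which $f(\gamma_k)$ is isotopic to
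$\gamma_{\pi(k)}$. Theorem \ref{thm:js}, applied to the annuli
$f(Z_k')$ in $X$, gives the first inequality in
$$y'\sum_k c_{\pi(k)}^2m_k\ \leq\ y\sum_k c_k^2m_k\ \leq\
y\sum_k c_{\pi(k)}^2m_k.$$
The second is the rearrangement inequality, the sequences $c_k^2$ and
$m_k$ being oppositely ordered. Hence $y'\leq y$. The same argument for
$f^{-1}$ gives $y\leq y'$, so equality holds throughout. By Theorem
\ref{thm:js}, $f(Z_k')=Z_{\pi(k)}$. Comparing moduli gives
$m_k=m_{\pi(k)}$, so $\pi$ is the identity. A conformal isomorphism
between flat cylinders of equal circumference has the form
$z\mapsto\pm z+\text{const}$. It follows that $f^*q=q'$.
\end{proof}

For the second lemma we need a standard dimension count.

\begin{lemma}\label{lem:dim}
If a mapping class $h$ has order $4$ or odd prime order, then its fixed
set in $\T$ is a complex submanifold of dimension at most $g-1$.
\end{lemma}

\begin{proof}
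The fixed set is the Teichm\"uller space of the quotient orbifold. It
is a complex submanifold of dimension $\delta=3g_0-3+n\geq0$, where
$g_0$ is the genus of the quotient and $n$ the number of cone points.
If the order is an odd prime $\ell$, then Riemann--Hurwitz gives
$$g-1=\ell(g_0-1)+\frac{\ell-1}{2}\,n\geq\frac{\ell}{3}\,\delta
\geq\delta.$$
If the order is $4$, with $n_4$ cone points of order $4$ and $n_2$ of
order $2$, it gives
$$g-1=4(g_0-1)+\frac32n_4+n_2=\delta+g_0-1+\frac{n_4}{2}.$$
This is at least $\delta$ when $g_0\geq1$. When $g_0=0$, the local
monodromies generate $\Z/4\Z$ and add up to zero, so $n_4\geq2$ and the
same bound holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
An automorphism of order greater than $2$ has a power whose order is
$4$ or an odd prime. There are countably many mapping classes of these
orders. Let $h$ be one of them and $F\subset\T$ its fixed set. The set
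$\Phi^{-1}(F)$ is real analytic, so it is a countable union of
connected submanifolds $E$.

Since $\Phi|_E$ is injective, the constant rank theorem shows that its
derivative is injective at some point. The image of this derivative is
a real subspace of the tangent space to $F$. It is fixed pointwise by
the derivative of the orientation reversing involution, which is
conjugate linear, so any real basis of it is independent over
$\mathbb C$. By Lemma \ref{lem:dim}, $\dim E\leq g-1$.

The vectors $a$ whose ray meets $E$ thus form the image of a manifold
of dimension at most $g$ under a smooth map. As $g<3g-3$, this image
has measure zero, and so does the union over all $h$ and $E$.
\end{proof}

\end{document}
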